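\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\area}{area}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\title[Convergence of Siegel--Veech constants in $\cH(2)$]
{A short proof of the convergence of\\ Siegel--Veech constants in $\cH(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a square-tiled surface, the number of cylinders of closed geodesics
of length at most $L$ grows like a constant times $L^2$. Leli\`evre
showed that in the stratum $\cH(2)$ the constant for regular cylinders
tends to the generic constant of the stratum when the number $n$ of
squares tends to infinity through the primes.

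We give a short proof, in which the computation reduces to summing an
arithmetic progression and a symmetry accounts for both
$\SL(2,\Z)$--orbits at once. It yields the error term
$O(n^{-1}\log^2 n)$, and extends to composite $n$ by M\"obius inversion.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting on the torus}

Families of unoriented simple closed geodesics on $\T^2=\R^2/\Z^2$
correspond to pairs $\pm v$ of primitive integer vectors. Since
primitive vectors have density $1/\zeta(2)$, the number of such pairs
with $|v|\leqslant L$ is
\begin{equation}\label{eq:torus}
N(L)\sim\frac{1}{2\zeta(2)}\,\pi L^2 .
\end{equation}

\subsection{Counting on translation surfaces}

In higher genus, parallel closed geodesics sweep out cylinders. Masur
\cite{Ma88,Ma90} bounded the number of maximal cylinders of length at
most $L$ above and below by multiples of $L^2$. Veech \cite{Ve89} found
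an asymptotic $c\,\pi L^2$ for a class of surfaces which includes the
square-tiled ones. Eskin and Masur \cite{EM} did so for almost every
unit area surface in a connected component of a stratum, with $c$
depending only on the component. These generic \emph{Siegel--Veech
constants} were evaluated by Eskin, Masur and Zorich \cite{EMZ}. For the
stratum $\cH(2)$ of genus two surfaces with a single cone point, the
value is $\frac{10}{3}\cdot\frac1{2\zeta(2)}$.

Leli\`evre \cite{Le} recovered this value as a limit of constants of
surfaces tiled by a prime number of squares, and conjectured that
primality is not needed. Dozier \cite{Do} later proved that the cylinder
constants converge along any sequence of distinct closed
$\SL(2,\R)$--orbits in $\cH(2)$. His proof combines a recurrence
estimate with the equidistribution theorem of Eskin, Mirzakhani and
Mohammadi \cite{EMM}, and gives no rate.

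\subsection{Setting and main result}

A cylinder is \emph{regular} if it is bounded on each side by just one
saddle connection. Let $N_{\mathrm{reg}}(S,L)$ count the regular
cylinders of length at most $L$ on a square-tiled surface $S$, and
define $\tilde c(S)$ by
\begin{equation}\label{eq:def}
N_{\mathrm{reg}}(S,L)\sim
\tilde c(S)\cdot\frac1{2\zeta(2)}\cdot\frac{\pi L^2}{\area(S)} .
\end{equation}
Rotating or rescaling $S$ does not change $\tilde c(S)$. We prove
Leli\`evre's theorem in the following quantitative form.

\begin{Theorem}\label{thm:main}
If $S\in\cH(2)$ is tiled by a prime number $n$ of squares, then
\[
\tilde c(S)=\frac{10}{3}+O\Bigl(\frac{\log^2n}{n}\Bigr),
\]
with an absolute implied constant. In particular, along any sequence of
such surfaces of area $1$ with $n\to\infty$, the coefficient of
$\pi L^2$ in the count of regular cylinders tends to
$\frac{10}{3}\cdot\frac1{2\zeta(2)}$, the Siegel--Veech constant of
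$\cH(2)$.
\end{Theorem}

As in \cite{Le}, we rely on Veech's asymptotics and on the known
description of the square-tiled surfaces in $\cH(2)$: their coordinates,
their orbits and the sizes of these orbits. No statement from \cite{Le}
is used.

The problem is to sum $b/a$ over solutions of $ah+by=n$, with parity
weights which depend on the orbit. The method of \cite{Le} is to fix $a$
and estimate divisor sums in residue classes modulo $a$. This is done
separately for all solutions, for odd $a,b$ and for odd $h,y$; one then
exchanges the limit in $n$ with the sum over $a$ and evaluates Euler
products. We fix both $a$ and $y$. The summands $b/a$ then form an
arithmetic progression of difference $1$, so their sum is immediate,
with a uniform error. Exchanging $a$ and $y$ shows that each orbit
receives half of the main term.

\subsection{Credits}

The sum just described, and the plan of treating it first without
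parities, come from \cite{Le}. Lemma~\ref{lem:parity} restates the
parity rule of Hubert and Leli\`evre \cite{HL} as a single formula. The
averaging over an orbit in Lemma~\ref{lem:average}, which makes cusps
and their widths unnecessary, is the device used by Eskin, Kontsevich
and Zorich \cite{EKZ} for area Siegel--Veech constants. Fixing one
factor in each term of $ah+by$ is classical in additive divisor problems
(Ingham \cite{In}), and is used with the two heights fixed to count
square-tiled surfaces \cite{EMS,HL}. The inversion in
Section~\ref{sec:remarks} follows \cite{EMS,LR}. Our contribution is the
choice of the pair $(a,y)$ and the use of its symmetry.

\section{Preliminaries}

Let $Q_n$ be the finite set of surfaces in $\cH(2)$ tiled by $n$ unit
squares, that is, of degree $n$ translation covers of $\T^2$ whose cone
point lies over the origin. The group $\SL(2,\Z)$ acts on $Q_n$. A
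surface in $Q_n$ is \emph{primitive} if its periods generate $\Z^2$;
this is automatic when $n$ is prime. We write $[P]$ for $1$ or $0$
according as the statement $P$ is true or false.

\subsection{Orbits of square-tiled surfaces}

A surface $X\in Q_n$ has five Weierstrass points besides its cone point.
Let $\beta(X)$ be half the number of these five which are vertices of
the tiling. The function $\beta$ is $\SL(2,\Z)$--invariant.

For odd $n\geqslant5$ the primitive surfaces form exactly two orbits:
$A_n$, on which $\beta=0$, and $B_n$, on which $\beta=1$ (Hubert and
Leli\`evre \cite{HL} for prime $n$, McMullen \cite{Mc} in general). By
Leli\`evre and Royer \cite[Theorem~1]{LR},
\begin{equation}\label{eq:sizes}
\#A_n=\tfrac3{16}(n-1)J(n),\qquad \#B_n=\tfrac3{16}(n-3)J(n),
\end{equation}
where $J(n)=n^2\prod_{p\mid n}(1-p^{-2})$.

\subsection{Cylinders}

We recall the standard coordinates on $Q_n$; see \cite{HL} or
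\cite[Sections~2 and~3]{LR}. A surface $X\in Q_n$ has one or two
horizontal cylinders. If it has one, that cylinder is not regular. If it
has two, their widths $a,b$ and respective heights $h,y$ are positive
integers with
\begin{equation}\label{eq:quad}
ah+by=n,\qquad a<b,
\end{equation}
and only the cylinder of width $a=a(X)$ is regular. Each solution of
\eqref{eq:quad} corresponds to exactly $ab$ surfaces, one for each
choice of a twist modulo $a$ and a twist modulo $b$. Of the five
nonsingular Weierstrass points, two lie opposite each other on the
middle circle of each cylinder. The fifth is the midpoint of the saddle
connection of length $b-a$ along which the wide cylinder is glued to
itself.

\begin{Lemma}\label{lem:parity}
The mean of $\beta$ over these $ab$ surfaces is
\[
\theta=\tfrac12\bigl([h\text{ even}]+[y\text{ even}]+[b-a\text{ even}]\bigr).
\]
\end{Lemma}

\begin{proof}
If $h$ is odd, the middle circle of the narrow cylinder contains no
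vertex. Suppose $h$ is even. The two Weierstrass points on this circle
have abscissas in $\frac12\Z$ which differ by $a/2$. For odd $a$,
exactly one of them is a vertex. For even $a$, both or neither are, and
these cases alternate with the twist, since a unit twist moves the
points by $\frac12$. So on average this cylinder contributes
$[h\text{ even}]$ vertices. Likewise the wide cylinder contributes
$[y\text{ even}]$. The fifth point is a vertex exactly when $b-a$ is
even.
\end{proof}

\subsection{A formula for the constants}

Veech's theorem (\cite[Section~3]{Ve89}, \cite[Theorem~16.1]{Ve98}) says
that if $\Gamma\subset\SL(2,\R)$ is a lattice containing $-I$, and
$v\neq0$ is fixed by a parabolic element of $\Gamma$, then the number of
points of $g\Gamma v$ of norm at most $L$ is asymptotic to a multiple of
$L^2$ which is independent of $g\in\SL(2,\R)$.

Take for $\Gamma$ the stabiliser of $X\in Q_n$ in $\SL(2,\Z)$. It has
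finite index, and contains $-I$ because $X$ is hyperelliptic. Cylinders
occur only in rational directions, with at most one regular cylinder in
each, so the holonomy vectors of the regular cylinders form finitely
many orbits $\Gamma v$. Hence $\tilde c(X)$ exists, and
$\tilde c(gX)=\tilde c(X)$ for all $g\in\SL(2,\R)$.

\begin{Lemma}\label{lem:average}
With the right-hand sums running over the solutions of \eqref{eq:quad},
\[
\sum_{X\in Q_n}\tilde c(X)=n\sum\frac ba,
\qquad
\sum_{X\in Q_n}\beta(X)\,\tilde c(X)=n\sum\theta\,\frac ba .
\]
\end{Lemma}

\begin{proof}
Let $w$ be the function $1$ or $\beta$ on $Q_n$, and put $a(X)=\infty$
if $X$ has one horizontal cylinder. Given a primitive $v\in\Z^2$, choose
$g\in\SL(2,\Z)$ with $gv=(1,0)$. Then $X$ has a regular cylinder of
length at most $L$ in the direction $v$ if and only if
$a(gX)|v|\leqslant L$. As $g$ permutes $Q_n$ and preserves $w$,
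\[
\sum_{X}w(X)N_{\mathrm{reg}}(X,L)
=\sum_{\pm v}\sum_{X}w(X)\bigl[a(X)|v|\leqslant L\bigr]
=\sum_{X}w(X)\,N\Bigl(\frac{L}{a(X)}\Bigr).
\]
Let $L\to\infty$. By \eqref{eq:torus} and \eqref{eq:def},
$\sum_X w(X)\tilde c(X)=n\sum_X w(X)/a(X)^2$. Now group the $ab$
surfaces of each solution of \eqref{eq:quad}, using
Lemma~\ref{lem:parity} when $w=\beta$.
\end{proof}

\section{Asymptotics for a prime number of squares}

Let $\Sigma(n)$ and $\Sigma_\theta(n)$ be the sums of $b/a$ and of
$\theta\,b/a$ over the solutions of \eqref{eq:quad} with $\gcd(a,y)=1$.
For prime $n$ these are all the solutions, because $\gcd(a,y)$ is a
proper divisor of $n$. Implied constants in this section are absolute.

\subsection{The sum without parities}

\begin{Lemma}\label{lem:total}
For $n\geqslant2$, we have $\Sigma(n)=\frac54n^2+O(n\log^2n)$.
\end{Lemma}

\begin{proof}
Fix coprime $a$ and $y$, and put $M=n/(ay)$. The solutions of
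\eqref{eq:quad} correspond to the integers $b$ with $a<b<n/y$ and
$by\equiv n\pmod a$. The congruence singles out one class modulo $a$, so
\begin{equation}\label{eq:key}
\text{$b/a$ runs through the points of a coset of $\Z$ in the interval
$(1,M)$.}
\end{equation}
There are no such points unless $ay<n$, and in that case their sum is
$\frac12M^2+O(M)$.

Let $P$ be the set of coprime pairs $(a,y)$ with $ay<n$. Then
\begin{equation}\label{eq:moments}
\sum_PM\leqslant n(1+\log n)^2,
\qquad
\sum_PM^2=\tfrac52\,n^2+O(n\log n).
\end{equation}
The first bound is clear. For the second, factoring out the gcd shows
that the sum of $(ay)^{-2}$ over all coprime pairs is
$\zeta(2)^2/\zeta(4)=\frac52$, and the pairs with $ay\geqslant n$
contribute at most $\sum_a2a^{-2}\min(1,a/n)=O(n^{-1}\log n)$. Summing
$\frac12M^2+O(M)$ over $P$ gives the lemma.
\end{proof}

\subsection{The sum with parities}

\begin{Lemma}\label{lem:half}
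For odd $n\geqslant3$, we have
$\Sigma_\theta(n)=\frac58n^2+O(n\log^2n)$.
\end{Lemma}

\begin{proof}
One step along the coset in \eqref{eq:key} replaces $(h,b)$ by
$(h-y,b+a)$, so $\theta$ has period $2$ along it. Let $m(a,y)$ be its
mean over a period. Since $ah+by$ is odd, $b$ is odd when $a$ is even,
and $h$ is odd when $y$ is even. The parities are therefore as follows.
\[
\begin{array}{cc|cc|c}
a&y&h&b-a&m(a,y)\\ \hline
\text{odd}&\text{odd}&\text{alternates}&\text{alternates}&1/2\\
\text{even}&\text{odd}&\text{alternates}&\text{odd}&1/4\\
\text{odd}&\text{even}&\text{odd}&\text{alternates}&3/4
\end{array}
\]
In every case $m(a,y)+m(y,a)=1$.

Taking every second term in \eqref{eq:key} gives two progressions. Each
has sum $\frac14M^2+O(M)$, and $\theta$ is constant on each. So the pair
$(a,y)\in P$ contributes $\frac12m(a,y)M^2+O(M)$ to $\Sigma_\theta(n)$.
Both $P$ and $M$ are unchanged when $a$ and $y$ are exchanged, whence
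$\sum_Pm(a,y)M^2=\frac12\sum_PM^2$. Now apply \eqref{eq:moments}.
\end{proof}

\subsection{The orbits A and B}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n\geqslant5$ and, after rotating and rescaling, that
$S\in Q_n=A_n\sqcup B_n$. The function $\tilde c$ is constant on each
orbit, and $\beta$ is the indicator function of $B_n$. So
Lemma~\ref{lem:average} gives
\[
\#A_n\cdot\tilde c(A_n)=n\bigl(\Sigma(n)-\Sigma_\theta(n)\bigr),
\qquad
\#B_n\cdot\tilde c(B_n)=n\,\Sigma_\theta(n).
\]
By Lemmas~\ref{lem:total} and~\ref{lem:half}, both right-hand sides are
$\frac58n^3+O(n^2\log^2n)$. By \eqref{eq:sizes}, both orbits have
$\frac3{16}n^3+O(n^2)$ elements. Finally,
$\frac58\cdot\frac{16}3=\frac{10}3$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Lemmas~\ref{lem:total} and~\ref{lem:half} do not require $n$ to be
prime. They therefore also give an elementary proof, with a rate, of the
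convergence for all $n$ conjectured in \cite{Le} and obtained by ergodic
methods in \cite{Do}. The one further input is that for even
$n\geqslant4$ the primitive surfaces form a single orbit \cite{Mc}, with
$\frac38(n-2)J(n)$ elements \cite{EMS,Ba}.

\begin{Theorem}\label{thm:all}
For every $\eps>0$, every $n$ and every primitive $S\in Q_n$, we have
$\tilde c(S)=\frac{10}3+O_\eps(n^{-1+\eps})$.
\end{Theorem}

\begin{proof}
Let $T(n)=\sum_{X\in Q_n}w(X)\tilde c(X)$, and let $T^*(n)$ be the same
sum over primitive $X$. We treat two cases together: $w=1$ with
$\kappa=\frac54$, and, for odd $n$ only, $w=\beta$ with
$\kappa=\frac58$.

By the divisor bound, $ah+by=n$ has $O_\eps(n^{1+\eps})$ positive
solutions. Those with $b\leqslant a$ have $b/a\leqslant1$, so at this
cost we may drop the condition $a<b$ from all our sums. For $d\mid n$,
dividing $a$ and $y$ by $d$ then maps the solutions with $\gcd(a,y)=d$
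bijectively to the solutions for $n/d$ with $\gcd(a,y)=1$. It multiplies
$b/a$ by $d$, and preserves $\theta$ if $d$ is odd.
Lemmas~\ref{lem:average}--\ref{lem:half} give
\[
T(n)=n\sum_{d\mid n}\frac1d
\Bigl(\kappa\,(n/d)^2+O_\eps\bigl((n/d)^{1+\eps}\bigr)\Bigr)
=\kappa\,\sigma_3(n)+O_\eps(n^{2+\eps}),
\]
where $\sigma_k(n)=\sum_{d\mid n}d^k$.

The periods of a surface in $Q_n$ generate a sublattice of $\Z^2$ of
some index $d\mid n$, and there are $\sigma_1(d)$ sublattices of index
$d$. Write each as $g\Z^2$ with $\det g=d$. Then $X\mapsto gX$ is a
bijection from the primitive surfaces in $Q_{n/d}$ to the surfaces in
$Q_n$ with that lattice of periods. It preserves $\tilde c$. For odd $d$
it also preserves $\beta$, since Weierstrass points lie over the
$2$--torsion subgroup of $\T^2$, on which $g$ acts as an automorphism.
Thus $T(n)=\sum_{d\mid n}\sigma_1(d)\,T^*(n/d)$, and M\"obius inversion
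yields
\[
T^*(n)=\sum_{ij\mid n}\mu(i)\,\mu(j)\,j\;T\Bigl(\frac n{ij}\Bigr)
=\kappa\,nJ(n)+O_\eps(n^{2+\eps}).
\]
Here we used $\sum_{i\mid k}\mu(i)\sigma_3(k/i)=k^3$ for the main term,
and the convergence of $\sum_{i,j}i^{-2-\eps}j^{-1-\eps}$ for the error.

So, up to $O_\eps(n^{2+\eps})$, the sum of $\tilde c$ over a primitive
orbit is $\frac54nJ(n)$ for even $n$ and $\frac58nJ(n)$ for odd $n$.
Since $J(n)\geqslant n^2/\zeta(2)$, dividing by the size of the orbit
finishes the proof.
\end{proof}

\end{document}
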